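\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage{amsmath, amssymb, mathtools, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}[definition]{Observation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}{Claim}[definition]
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\stww}{stww}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the twin-width of degenerate, regular, and Latin square graphs}
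\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinrich, Ihringer, Raßmann and Volk proved that $d$-degenerate graphs of order $n$ have twin-width at most $\sqrt{2dn}+2d$, and left open whether this is tight for small $d$. We show that the maximum is $\Theta\big((dn)^{(d-1)/(2d-1)}\big)$ for all $2\le d\le n$, with absolute implied constants. For graphs of maximum degree $D\ge3$ we obtain $\Theta\big((Dn)^{(D-2)/(2D-2)}\big)$, which removes the subpolynomial factors from bounds of Hendrey, Norin, Steiner and Turcotte. In particular, a random cubic graph has twin-width $\Theta(n^{1/4})$.

We also prove that the graph of every Latin square of order $n$ has twin-width $O(n^{6/5})$, and that almost all Latin squares attain this bound. This confirms a conjecture of Heinrich et al.\ and shows that the twin-width of a strongly regular graph can exceed the cost of its best first contraction.
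\end{abstract}

\section{Introduction}
Twin-width, introduced in \cite{tww1}, measures how well a graph can be reduced to one vertex by merging vertices with similar neighborhoods. It is bounded on proper minor-closed classes and on classes of bounded rank-width, and a contraction sequence of bounded width makes first-order model checking fixed-parameter tractable \cite{tww1}. Sparsity alone does not bound it: already cubic graphs have unbounded twin-width \cite{tww2}.

This raises the question of how large the twin-width of a sparse graph can be. Heinrich, Ihringer, Raßmann and Volk \cite[Theorem~3.12]{HIRV} proved that every $d$-degenerate graph $G$ of order $n$ satisfies
\begin{equation}\label{eq:old}
\tww(G)\le\sqrt{2dn}+2d.
\end{equation}
They observed that this has the right order when $d\in\omega(\log n)$, and left the case of small $d$ open. The same paper studies extremal graphs of bounded degree and strongly regular graphs. Every strongly regular graph examined there is \emph{$\lb_1$-collapsible}, meaning that its twin-width equals the width $\lb_1$ of the best first contraction. Finding one that is not was posed as a challenge.

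\paragraph*{Our results}
We determine the order of magnitude of the twin-width in all three settings.

First, we show that every $d$-degenerate graph with $m$ edges, where $d\ge2$, satisfies
\[\tww(G)\le540\,m^{\frac{d-1}{2d-1}},\]
whatever its maximum degree (Theorem~\ref{thm:degenerate}). We complement this with a lower bound (Theorem~\ref{thm:tight}). Together they show that the maximum twin-width of a $d$-degenerate graph of order $n$ is
\[\Theta\Big((dn)^{\frac{d-1}{2d-1}}\Big)\qquad\text{for all }2\le d\le n,\]
with constants independent of $d$. Thus \eqref{eq:old} has the right order if and only if $d\in\Omega(\log n)$. For $d=2$, for example, the answer is $\Theta(n^{1/3})$.

Second, we show that the maximum twin-width of a graph of order $n$ and maximum degree at most $D$ is $\Theta\big((Dn)^{(D-2)/(2D-2)}\big)$ for all $3\le D\le n$ (Theorems~\ref{thm:degree} and~\ref{thm:tight}). Random regular graphs attain this bound. As a consequence we find, up to a constant factor, the order of the extremal graphs that were shown to be asymmetric in \cite{HIRV}. We also obtain a sharp limit on the symmetry of bounded-degree graphs of high twin-width (Corollary~\ref{cor:extremal}).

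Third, we prove that the graph of a Latin square of order $n$ has twin-width $O(n^{6/5})$, and that this is attained by a random Latin square (Theorems~\ref{thm:triple-upper} and~\ref{thm:latin}). The same holds for Steiner triple systems. Since $\lb_1$ is linear in $n$ for these graphs, this proves \cite[Conjecture~4.9]{HIRV} and shows that strongly regular graphs need not be $\lb_1$-collapsible. It also shows that the bound $O(n^{3/2})$, suggested in \cite{HIRV} to be tight, is not.

\paragraph*{Related work}
Ahn, Hendrey, Kim and Oum \cite{AHKO} proved that graphs with $m$ edges have twin-width at most $(1+o(1))\sqrt{3m}$. The order $\sqrt m$ is attained by $G(n,p)$ for $726\ln n/n\le p\le1/2$ \cite{ACHKO}.

The closest earlier work is that of Hendrey, Norin, Steiner and Turcotte \cite{HNST}, who found the exponent for regular graphs. For a random $D$-regular graph with $2<D<\frac15\log n$ they proved
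\[n^{\frac{D-2}{2D-2}}\cdot\Omega\Big(\frac{D}{\sqrt{\log n}}\Big)\le\tww(G)\le n^{\frac{D-2}{2D-2}}\cdot e^{O(D^{-1}\sqrt{\log n}\log\log n+\log D)},\]
and their upper bound holds for all $D$-regular graphs. For fixed $d$, their Lemma~2.8 gives $\tww(G)\le\Delta(G)\,n^{(d-1)/(2d-1)+o(1)}$ for $d$-degenerate graphs, provided that $\log\Delta(G)\le(\log n)^{1/6}$. To our knowledge, \eqref{eq:old} was the best bound without a restriction on the degrees.

We take two ideas from \cite{HNST}. For upper bounds, one uses pseudoforests to give adjacent vertices partly equal labels, and then gradually forgets the labels. For lower bounds, one counts blow-ups of a small quotient. Our labels are deterministic and need not be equidistributed, and our count uses that the quotient itself has a short description. Lemma~\ref{lem:hierarchy} begins with the device of growing one part at a time, as in \cite{HIRV,BLS}. Lemma~\ref{lem:intervals} counts reversed contraction sequences, as in \cite{tww2}. The encoding in Lemma~\ref{lem:count-triples} is in the spirit of the container method of Kleitman and Winston \cite{KW}.

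\paragraph*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects some tools. Section~\ref{sec:sparse} treats degenerate graphs and graphs of bounded degree. Section~\ref{sec:srg} treats Latin squares and Steiner triple systems.

\section{Preliminaries}\label{sec:prelim}
All constants hidden in $O$, $\Omega$ and $\Theta$ are absolute. We write $[n]$ for $\{1,\dots,n\}$, and $\binom{M}{\le k}$ for the number of subsets of $[M]$ of size at most $k$. For $1\le k\le M$ we have
\begin{equation}\label{eq:binom}
\binom{M}{\le k}\le\Big(\frac{eM}{k}\Big)^k\qquad\text{and}\qquad M\binom{M-1}{\le k-1}\le k\binom{M}{\le k}.
\end{equation}

\paragraph*{Graph basics}
Graphs are finite and simple, and $\Delta(G)$ denotes the maximum degree. The \emph{volume} of a vertex set is the sum of the degrees of its vertices. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Such a graph has an orientation with all out-degrees at most $d$. A \emph{pseudoforest} is a graph in which every component has at most one cycle. An oriented graph whose out-degrees, or whose in-degrees, are all at most $1$ is a pseudoforest.

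\paragraph*{Twin-width}
Let $\cP$ be a partition of $V(G)$. Two distinct parts are \emph{adjacent} if there is an edge between them. They are \emph{red neighbors} if there is both an edge and a non-edge between them. In particular, two singletons are never red neighbors.

A \emph{partition sequence} leads from the partition into singletons to $\{V(G)\}$ by merging two parts at a time. The \emph{twin-width} $\tww(G)$ is the least $w$ for which there is a partition sequence in which every part always has at most $w$ red neighbors. Counting all adjacent parts instead gives the \emph{sparse twin-width} $\stww(G)$. A part is fully joined to at most $\Delta(G)$ other parts, so
\begin{equation}\label{eq:stww}
\max\{\tww(G),\Delta(G)\}\le\stww(G)\le\tww(G)+\Delta(G).
\end{equation}
For every partition sequence there is a linear order of $V(G)$ in which all parts that occur are intervals. The least possible maximum number of red neighbors after a single merge is denoted by $\lb_1(G)$. It is at most $2\Delta(G)$.

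The \emph{red ball} of a part consists of the part itself and its red neighbors. We write $\cP\preceq\cQ$ if $\cP$ refines $\cQ$.

\begin{observation}\label{obs:ball}
Let $\cP\preceq\cQ$, and let $P\in\cP$ be contained in $Q\in\cQ$. Then every red neighbor of $P$ is contained in a part of the red ball of $Q$.
\end{observation}

\paragraph*{Balancing weights}
We use the following standard facts.

\begin{lemma}\label{lem:split}
Consider a finite set with non-negative weights of total $W$, and let $T>0$.
\begin{enumerate}[label=(\alph*)]
\item If the set is linearly ordered, then it can be cut into at most $1+2W/T$ intervals, each of which is a singleton or has weight at most $T$.
\item If it is the vertex set of a pseudoforest $F$, then there is a set $S$ of at most $2W/T$ vertices such that all components of $F-S$ have weight at most $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), start with singletons and merge consecutive intervals as long as the union has weight at most $T$. In the end, any two consecutive intervals together weigh more than $T$.

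For (b), delete one vertex from the cycle of each component that has a cycle and weighs more than $T$. This uses at most $W/T$ vertices, and all remaining components of weight more than $T$ are trees. Root them. Repeatedly delete a lowest vertex whose subtree weighs more than $T$, and set this subtree aside. This happens at most $W/T$ times.
\end{proof}

\begin{theorem}[Beck and Fiala \cite{BF}]\label{thm:BF}
If $z_1,\dots,z_t\in\mathbb{R}^q$ satisfy $\|z_i\|_1\le T$, then there are signs such that $\|\pm z_1\pm\dots\pm z_t\|_\infty\le2T$.
\end{theorem}

\section{Twin-width of sparse graphs}\label{sec:sparse}
\subsection{Contracting along a hierarchy of partitions}
All our upper bounds come from the following lemma. The parts of its partitions may be very unbalanced, since only sums over red balls matter.

\begin{lemma}\label{lem:hierarchy}
Let $w,h\ge1$, and let $\cQ_0\preceq\dots\preceq\cQ_r$ be partitions of $V(G)$ such that
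\begin{enumerate}[label=(\alph*)]
\item $|\cQ_r|\le w$, and each part of $\cQ_{j+1}$ is a union of at most $h$ parts of $\cQ_j$,
\item every red ball in every $\cQ_j$ has at most $w/h$ parts, and
\item in every red ball in $\cQ_0$, the non-singleton parts have total volume at most~$w^2$.
\end{enumerate}
Then $\tww(G)\le3w$.
\end{lemma}
\begin{proof}
Use Lemma~\ref{lem:split}(a) to cut each part of $\cQ_0$ into \emph{pieces} that are singletons or have volume at most $w$. By (b) and (c), each red ball in $\cQ_0$ contains at most $w+2w^2/w=3w$ pieces.

We first contract each piece by growing a single part inside it, one vertex at a time. During this phase, a non-singleton part has volume at most $w$, and hence at most $w$ red neighbors. The red neighbors of a singleton are non-singletons, so there is at most one of them in each piece. By Observation~\ref{obs:ball}, there are at most $3w$ of them in total.

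Next we merge the pieces into the parts of $\cQ_0$ in any order. By Observation~\ref{obs:ball}, each part again has at most $3w$ red neighbors. For $j=0,\dots,r-1$ we then pass from $\cQ_j$ to $\cQ_{j+1}$ in any order. A red ball in $\cQ_{j+1}$ contains at most $w$ parts of $\cQ_j$, so each part has at most $w$ red neighbors. The remaining at most $w$ parts are merged arbitrarily.
\end{proof}

Taking $r=0$ and $\cQ_0=\{V(G)\}$ shows that every graph with $m$ edges satisfies
\begin{equation}\label{eq:sqrt}
\tww(G)\le3\sqrt{2m}.
\end{equation}

\subsection{Degenerate graphs}
We color the vertices with about $d\rho$ colors, and classify each vertex by its own color and the \emph{set} of colors of its out-neighbors. The coloring is constant on large pieces of a spanning pseudoforest, so one out-neighbor need not be recorded. A red ball then has about $\rho^{d-1}$ parts and volume about $m/\rho$. Lemma~\ref{lem:hierarchy} suggests taking $\rho^{2d-1}=m$.

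\begin{theorem}\label{thm:degenerate}
Let $d\ge2$ be an integer, and let $G$ be a graph with $m$ edges that has an orientation with all out-degrees at most $d$. Then
\[\tww(G)\le540\,m^{\frac{d-1}{2d-1}}.\]
In particular, this holds for every $d$-degenerate graph.
\end{theorem}
\begin{proof}
We may assume that $m\ge1$. Set $\rho\coloneqq m^{1/(2d-1)}$ and $w_0\coloneqq\rho^{d-1}$, so that $m=\rho w_0^2$. If $\rho\le1000$, then \eqref{eq:sqrt} gives $\tww(G)\le135w_0$. So let $\rho>1000$, and set
\[M\coloneqq\Big\lfloor\frac{(d-1)\rho}{200}\Big\rfloor,\qquad T\coloneqq\frac{20m}{M},\qquad B\coloneqq\binom{M}{\le d-1}.\]
Then $M\ge5(d-1)$, $M\ge d\rho/800$ and $B\ge M+1$. Give each vertex $v$ the weight
\[\nu(v)\coloneqq\deg(v)+\frac1d\sum_{u\to v}\deg(u).\]
The total weight is at most $4m$.

For every vertex of positive out-degree choose one outgoing arc. The chosen arcs form a spanning pseudoforest $F$. Let $N'(v)$ be the set of heads of the other arcs leaving $v$, so $|N'(v)|\le d-1$. By Lemma~\ref{lem:split}(b) there is a set $S$ with $|S|\le2M/5$ such that all components of $F-S$ have weight at most $T$.

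A component $C$ of $F-S$ spans at least $|C|-1$ arcs of $F$, and these have distinct tails. Hence at most one arc of $F$ leaves $C$. If there is such an arc, its head lies in $S$, and we call this head the \emph{anchor} of $C$. List the components so that those with the same anchor are consecutive. By Lemma~\ref{lem:split}(a), we can cut this list into at most $1+2M/5$ intervals of weight at most $T$, which we call \emph{groups}.

Color the groups with $0,1,2,\dots$ in their order, and then give each vertex of $S$ a new color of its own. This defines $c\colon V(G)\to\{0,\dots,M-1\}$. For $0\le j\le r\coloneqq\lceil\log_2M\rceil$ let $c_j\coloneqq\lfloor c/2^j\rfloor$. The \emph{$j$-type} of a vertex $v\notin S$ is
\[\big(c_j(v),\ \eta(v),\ c_j(N'(v))\big),\]
where $\eta(v)=1$ if $F$ contains an arc from $v$ to $S$, and $\eta(v)=0$ otherwise. Let $\cQ_j$ consist of the singletons $\{y\}$ for $y\in S$ and the classes of vertices of equal $j$-type. Then $\cQ_0\preceq\dots\preceq\cQ_r$ and $|\cQ_r|\le M+4$. Each part of $\cQ_{j+1}$ is a union of at most $h\coloneqq2\cdot3^{d-1}$ parts of $\cQ_j$.

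\begin{claim}
Every red ball in $\cQ_j$ has at most $4dB$ parts. If $j=0$, then its non-singleton parts have total volume at most $2dT$.
\end{claim}
\begin{claimproof}
For a color $a$, let $\cU_a$ be the set of parts whose type has first entry $a$, and let $\cV_a$ be the set of parts whose type contains $a$ in its third entry. By \eqref{eq:binom},
\[|\cU_a|\le2B,\qquad|\cV_a|\le2M\binom{M-1}{\le d-2}\le2(d-1)B.\]
For $j=0$, the parts in $\cU_a$ lie in one group and have total volume at most $T$. If moreover $a$ is the color of a group $X$, then every vertex in a part of $\cV_a$ has an out-neighbor in $X$. So these parts have total volume at most $d\nu(X)\le dT$.

Consider a part of type $(a,\eta,A)$. An arc of $F$ with both ends outside $S$ joins vertices of the same color. Hence the red ball consists of singletons from $S$, parts in $\cV_a$, and parts in the at most $d$ sets $\cU_{a'}$ with $a'\in A\cup\{a\}$. This gives at most $M+2(d-1)B+2dB\le4dB$ parts. For $j=0$, the volume outside $S$ is at most $2dT$.

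Now consider $\{y\}$ with $y\in S$. Its red neighbors lie outside $S$ and are of three kinds.
\begin{itemize}
\item At most $d$ parts contain an out-neighbor of $y$. For $j=0$, each has volume at most $T$.
\item A part containing a vertex $v$ with $y\in N'(v)$ lies in $\cV_{c_j(y)}$. For $j=0$ no other vertex has the color of $y$, so such a part is fully joined to $y$ and is not a red neighbor.
\item A part containing the tail of an arc of $F$ with head $y$ has a type $(a,1,A)$. If all components of $c_j$-color $a$ have anchor $y$, then this part is fully joined to $y$. The components with anchor $y$ are consecutive in our list, and so are the components of each color. Hence at most two colors $a$ occur both on a component with anchor $y$ and on one without. The red neighbors of this kind therefore lie in two sets $\cU_a$.
\end{itemize}
So the red ball has at most $1+d+2(d-1)B+4B\le4dB$ parts. For $j=0$, its non-singleton parts have total volume at most $(d+2)T\le2dT$.
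\end{claimproof}

Using \eqref{eq:binom} and $8d\le16^{d-1}$, we get
\[h\cdot4dB\le\Big(\frac{48eM}{d-1}\Big)^{d-1}\le w_0\qquad\text{and}\qquad2dT=\frac{40dm}{M}\le32000\,w_0^2.\]
Since also $M+4\le4dB$, Lemma~\ref{lem:hierarchy} applies with $w=180w_0$.
\end{proof}

\subsection{Graphs of bounded degree}
A graph of even maximum degree $D$ has an orientation with out-degrees at most $D/2$, so Theorem~\ref{thm:degenerate} applies to it. For odd $D$, and in particular for cubic graphs, rounding up $D/2$ loses in the exponent. We avoid this by splitting the color of each edge between its two ends. The separators will now be larger, and the next lemma lets us ignore them.

\begin{lemma}\label{lem:edges}
If $Z\subseteq E(G)$ and $z\coloneqq\max\{\sqrt{|Z|},\Delta(G)\}$, then $\tww(G)\le\tww(G-Z)+5z$.
\end{lemma}
\begin{proof}
We may assume that $Z\neq\emptyset$. Take an optimal partition sequence of $G-Z$, and order the vertices so that its parts are intervals. By Lemma~\ref{lem:split}(a), there is a partition $\cI$ into at most $1+4z$ intervals, each incident with at most $z$ edges of $Z$. Replace each partition $\cP$ of the sequence by its common refinement with $\cI$. Consecutive partitions are then equal or differ by one merge, and the last one is $\cI$.

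Let $X$ be a new part, contained in $P\in\cP$. At most $z$ parts are joined to $X$ by an edge of $Z$. Every other red neighbor of $X$ in $G$ is also a red neighbor in $G-Z$, so it lies in the red ball of $P$ in $G-Z$. Refining by $\cI$ adds at most $4z$ parts to this ball. Hence $X$ has at most $\tww(G-Z)+5z$ red neighbors. Finally, we merge the parts of $\cI$ arbitrarily.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $D\ge3$ be an integer. Every graph $G$ with $m$ edges and maximum degree at most $D$ satisfies $\tww(G)=O\big(m^{\frac{D-2}{2D-2}}\big)$.
\end{theorem}
\begin{proof}
Set $\rho\coloneqq m^{1/(2D-2)}$ and $w_0\coloneqq\rho^{D-2}$, so that $m=\rho^2w_0^2$. By \eqref{eq:sqrt} we may assume that $\rho>20000$. Let $q=2^r$ be the largest power of two not exceeding $(D-2)\rho/20000$. Then $2q\ge D-2$ and $q=\Theta(D\rho)$. Set
\[T\coloneqq\frac{m}{q^2},\qquad B\coloneqq\binom{2q}{\le D-2}.\]

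Orient $G$ so that the in-degree and out-degree of each vertex differ by at most $1$. Form a spanning pseudoforest $F_1$ by choosing one incoming arc at each vertex that has one. Form $F_2$ in the same way from outgoing arcs. Apply Lemma~\ref{lem:split}(b) to both, with the degrees as weights. This gives a set $S$ of at most $8q^2$ vertices such that all components of $F_1-S$ and $F_2-S$ have volume at most $T$.

Let $Z$ be the set of edges incident with $S$, and let $G'\coloneqq G-Z$. Since $\rho\ge2$, we have $\sqrt{|Z|}+D=O(D^{3/2}\rho)=O(w_0)$. By Lemma~\ref{lem:edges}, it suffices to show that $\tww(G')=O(w_0)$. From now on, arcs, neighborhoods and volumes refer to $G'$. All components of $F_1-Z$ and $F_2-Z$ have volume at most $T$.

\begin{claim}\label{claim:colors}
There are maps $\alpha,\beta\colon V(G)\to\{0,\dots,q-1\}$, constant on the components of $F_1-Z$ and of $F_2-Z$ respectively, such that for all $a,b$ at most $5T$ arcs $u\to v$ satisfy $\alpha(u)=a$ and $\beta(v)=b$.
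\end{claim}
\begin{claimproof}
Color the components of $F_1-Z$ one by one, always with a color whose class currently has least volume. This defines $\alpha$, and each class has volume at most $2m/q+T$.

For a component $C$ of $F_2-Z$ define $z_C\in\mathbb{R}^q$ by letting $z_C(a)$ be the number of arcs $u\to v$ with $\alpha(u)=a$ and $v\in C$. Then $\|z_C\|_1\le T$. By Theorem~\ref{thm:BF}, any family of these vectors splits into two subfamilies in which each coordinate sum is at most half the previous sum plus $T$. After $r$ rounds of splitting we have $q$ classes, which define $\beta$. In each class, every coordinate sum is at most $(2m/q+T)/q+2T\le5T$.
\end{claimproof}

For $0\le j\le r$ let $\alpha_j\coloneqq\lfloor\alpha/2^j\rfloor$ and $\beta_j\coloneqq\lfloor\beta/2^j\rfloor$. Let $\cQ_j$ be the partition of $V(G)$ according to the type
\[(a,b,A,A')=\big(\alpha_j(v),\ \beta_j(v),\ \alpha_j(N^-(v)),\ \beta_j(N^+(v))\big),\]
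where $N^-(v)$ and $N^+(v)$ are the sets of in- and out-neighbors. We have $|A|+|A'|\le D$. So each part of $\cQ_{j+1}$ is a union of at most $h\coloneqq4\cdot3^D$ parts of $\cQ_j$. Also $|\cQ_r|\le4$.

\begin{claim}
Every red ball of $G'$ in $\cQ_j$ has at most $3D^2B$ parts. If $j=0$, then it has volume at most $5D(D+1)T$.
\end{claim}
\begin{claimproof}
The chosen incoming arc of a vertex $v$ either lies in $Z$ or comes from a vertex with the same value of $\alpha$. The same holds for the chosen outgoing arc and $\beta$. If $v$ has both an incoming and an outgoing arc in $G$, it follows that its type satisfies
\[|A\setminus\{a\}|+|A'\setminus\{b\}|\le D-2.\]
Otherwise $v$ has degree at most $1$ in $G$, and the left-hand side is $0$. Hence a type is determined by $a$, $b$, a subset of size at most $D-2$ of two disjoint copies of the color set, and two bits recording whether $a\in A$ and whether $b\in A'$.

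Let $\cU_{a,b}$ be the set of parts whose type has second entry $b$ and contains $a$ in its third entry. Distinguishing whether the first entry equals $a$, we get from \eqref{eq:binom} that
\[|\cU_{a,b}|\le4B+4q\binom{2q-1}{\le D-3}\le2DB.\]
By symmetry, the same bound holds for the set $\cV_{a,b}$ of parts whose type has first entry $a$ and contains $b$ in its fourth entry.

Every part adjacent to a part of type $(a,b,A,A')$ lies in some $\cU_{a,b'}$ with $b'\in A'$, or in some $\cV_{a',b}$ with $a'\in A$. These are at most $D$ sets, so the red ball has at most $1+2D^2B\le3D^2B$ parts.

Let $j=0$. Every vertex in a part of $\cU_{a,b}$ is the head of an arc counted in Claim~\ref{claim:colors}, and every vertex in a part of $\cV_{a,b}$ is the tail of one. So each of these sets has total volume at most $5DT$. The center of the ball has volume $0$ or itself belongs to such a set.
\end{claimproof}

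Using \eqref{eq:binom} and $12D^23^D\le3000^{D-2}$, we get
\[h\cdot3D^2B\le\Big(\frac{6000eq}{D-2}\Big)^{D-2}\le w_0\qquad\text{and}\qquad5D(D+1)T=O\Big(\frac{m}{\rho^2}\Big)=O(w_0^2).\]
Thus Lemma~\ref{lem:hierarchy} applies to $G'$ with some $w=O(w_0)$.
\end{proof}

\subsection{Lower bounds and extremal graphs}
We now show that Theorems~\ref{thm:degenerate} and~\ref{thm:degree} are tight. The first step is that the quotients of a graph of small sparse twin-width have few edges and a short description. A single vertex order achieves this at all scales, which we will need in Section~\ref{sec:srg}.

\begin{lemma}\label{lem:intervals}
Let $w\ge4$ be an integer, and let $\stww(G)\le w$. Then $V(G)$ has a linear order with the following property. For every partition $\cI$ into intervals $I_1<\dots<I_K$, let $E(\cI)$ be the set of pairs $(i,i')\in[K]^2$ such that $I_i$ and $I_{i'}$ are equal or adjacent. Then
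\begin{enumerate}[label=(\alph*)]
\item $|E(\cI)|\le9wK$, and
\item $E(\cI)$ belongs to a family of at most $K^K3^{4wK}$ sets which depends only on $K$ and $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a partition sequence witnessing $\stww(G)\le w$, and an order in which its parts are intervals. Call the gaps between consecutive vertices \emph{cuts}, and call the $K-1$ cuts of $\cI$ \emph{marked}. Read backwards, the sequence inserts the cuts one at a time.

Alongside it we build a second sequence, from $\{V(G)\}$ to $\cI$, that uses only marked cuts. Suppose that the first sequence inserts a cut $x$. If $x$ is marked, we insert $x$. Otherwise we insert, one after the other, the at most two marked cuts bounding the interval of $\cI$ that contains $x$. Cuts that are already present are skipped.

Let $\cP$ and $\cP'$ be the partitions of the two sequences just before $x$ is inserted. By construction, every part of $\cP'$ is an interval of $\cI$ or is contained in a part of $\cP$. Moreover, a cut of $\cP'$ in the interior of a part $P\in\cP$ must be the first or the last marked cut inside $P$. So every part of $\cP$ meets at most three parts of $\cP'$.

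The new marked cuts, if there are any, lie inside a single part $X\in\cP'$. This part is not an interval of $\cI$, so it is contained in some $P\in\cP$. Every part of $\cP'$ adjacent to $X$ meets $P$ or one of the at most $w$ parts adjacent to $P$. Thus $X$ is adjacent to at most $3w+2$ parts. Allowing for the first of the two insertions, each step of the second sequence splits a part that is adjacent to at most $3w+3\le4w-1$ parts.

Each step therefore increases the number of adjacent unordered pairs by at most $4w$, which gives (a). The marked cuts can be inserted in $(K-1)!$ orders. In each step there are at most $2\cdot3^{4w-1}$ possibilities for the adjacencies of the two new parts. This gives (b).
\end{proof}

\begin{lemma}\label{lem:count}
There is $\eps>0$ such that the following holds for large $n$ and all $m\ge3n/2$. Let $\mathcal{F}$ be a family of at least $(n^2/(11m))^m$ graphs on $[n]$, each with $m$ edges. Then all but at most $2^{-m}|\mathcal{F}|$ of them satisfy
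\[\stww(G)>\eps\,m^{\frac{m-n}{2m-n}}.\]
\end{lemma}
\begin{proof}
Let $w$ be the integer part of the right-hand side. The exponent lies in $[\frac14,\frac12]$, so $\max\{4,\ln n\}\le w\le m$ for large $n$. If $w<m/n$, then \eqref{eq:stww} shows that no graph in $\mathcal{F}$ has $\stww(G)\le w$. Otherwise let $K\coloneqq\lceil m/w\rceil$, so that $K\le n$ and $K\le2m/w$.

Given $G\in\mathcal{F}$ with $\stww(G)\le w$, cut the order from Lemma~\ref{lem:intervals} into $K$ intervals of size at most $2n/K$. There are at most $K^n$ ways to assign the vertices to intervals. There are at most $K^K3^{4wK}\le e^{2m}3^{8m}$ choices for $E(\cI)$. The $m$ edges are then chosen among at most $9wK(2n/K)^2\le36w^2n^2/m$ pairs. So for an absolute constant $C$, the number of such graphs is at most
\[C^m\Big(\frac mw\Big)^n\Big(\frac{w^2n^2}{m^2}\Big)^m\le(11C)^m\,\frac{w^{2m-n}}{m^{m-n}}\,|\mathcal{F}|\le(11C\eps)^m|\mathcal{F}|.\]
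We take $\eps\coloneqq1/(22C)$.
\end{proof}

\begin{theorem}\label{thm:tight}
Let $n\ge4$.
\begin{enumerate}[label=(\roman*)]
\item For $2\le d\le n$, the maximum twin-width of a $d$-degenerate graph of order $n$ is $\Theta\big((dn)^{\frac{d-1}{2d-1}}\big)$.
\item For $3\le D\le n$, the maximum twin-width of a graph of order $n$ and maximum degree at most $D$ is $\Theta\big((Dn)^{\frac{D-2}{2D-2}}\big)$.
\item There is $c>0$ such that, for $3\le D\le cn$ with $Dn$ even, a uniformly random $D$-regular graph on $[n]$ has twin-width $\Theta\big((Dn)^{\frac{D-2}{2D-2}}\big)$ with probability tending to $1$ as $n\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:degenerate} and~\ref{thm:degree}. The path on four vertices has twin-width $1$, so for the lower bounds we may assume that $n$ is large.

We start with (iii). Let $m\coloneqq Dn/2$ and $\lambda\coloneqq D/(n-1)$. By the asymptotic formula completed in \cite{LW}, the number of $D$-regular graphs on $[n]$ is
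\[\big(\sqrt2e^{1/4}+o(1)\big)\binom{n-1}{D}^n\big(\lambda^\lambda(1-\lambda)^{1-\lambda}\big)^{\binom n2}.\]
Since $\binom{n-1}{D}\ge\lambda^{-D}$ and $(1-\lambda)^{1-\lambda}\ge e^{-\lambda}$, this is at least $(e\lambda)^{-m}\ge(n^2/(11m))^m$. By Lemma~\ref{lem:count}, almost all of these graphs have sparse twin-width $\Omega(L)$, where $L\coloneqq(Dn)^{(D-2)/(2D-2)}$. We have $L\ge n^{1/4}$, and $L=\Omega(\sqrt{Dn})$ when $D\ge\ln n$. So if $c$ is small enough, subtracting $D$ in \eqref{eq:stww} loses at most a factor $2$.

For (i), first let $d\le cn$, where $c\le1/8$ is small enough. Independently for each $i$ with $2d<i\le n$, join $i$ to a uniformly random $d$-subset of $\{\lceil i/2\rceil,\dots,i-1\}$. The resulting graph is $d$-degenerate and has $m\coloneqq d(n-2d)\ge\frac34dn$ edges. It is uniformly distributed on a family of size
\[\prod_{i=2d+1}^n\binom{\lfloor i/2\rfloor}{d}\ge\prod_{i=2d+1}^n\Big(\frac{i}{3d}\Big)^d\ge\Big(\frac{n}{3ed}\Big)^m\ge\Big(\frac{n^2}{11m}\Big)^m.\]
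A vertex $j$ can be chosen by at most $j$ later vertices, and each of them does so with probability at most $2d/j$. By the Chernoff bound, the maximum degree is at most $13d+2\log_2n$ with probability at least $1-1/n$.

Let $\gamma(t)\coloneqq(t-1)/(2t-1)$. We have $d-m/n=2d^2/n$, and $\gamma'\le1/d^2$ on the interval $[\frac34d,d]$. Hence $\gamma(m/n)\ge\gamma(d)-2/n$. Lemma~\ref{lem:count} now gives sparse twin-width $\Omega((dn)^{\gamma(d)})$ with probability tending to $1$. As before, subtracting the maximum degree loses at most a factor $2$.

For $D\le cn/2$, part (ii) follows from (iii), where we add an isolated vertex if $Dn$ is odd. Finally, for $d$ or $D$ larger than $cn/2$, the bounds claimed in (i) and (ii) are at most $n$. The value $\lfloor cn/2\rfloor$ already gives twin-width $\Omega(n)$.
\end{proof}

For $k>\max\{4D,D^2\}$, the smallest graphs with maximum degree at most $D$ and twin-width at least $k$ are asymmetric \cite[Corollary~3.8]{HIRV}. We can now say how large they are, and how much symmetry larger graphs can have.

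\begin{corollary}\label{cor:extremal}
Let $D\ge3$ and $k>4D$, and set $n_0\coloneqq k^{(2D-2)/(D-2)}/D$. The least order of a graph $G$ with $\Delta(G)\le D$ and $\tww(G)\ge k$ is $\Theta(n_0)$. Moreover, for every such graph $G$, of any order, every solvable subgroup of $\Aut(G)$ has $\Omega(n_0)$ orbits on $V(G)$.
\end{corollary}
\begin{proof}
The exponent $(2D-2)/(D-2)$ lies in $(2,4]$, so $n_0\ge D$. The first statement thus follows from Theorems~\ref{thm:degree} and~\ref{thm:tight}(ii).

By \cite[Lemmas~3.4 and~3.9]{HIRV}, the orbit partition of a solvable subgroup can be reached with at most $4D$ red neighbors per part, and the graph $H$ of adjacent orbits has maximum degree at most $D$. Since $k>4D$, we get $k\le\stww(H)\le\tww(H)+D$. So $\tww(H)\ge3k/4$, and $H$ has $\Omega(n_0)$ vertices by Theorem~\ref{thm:degree}.
\end{proof}

The bound on the number of orbits is attained by disjoint copies of a smallest graph, permuted cyclically.

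\section{Strongly regular graphs}\label{sec:srg}
A \emph{triple system} on $[v]$ is a set of $3$-subsets of $[v]$, called \emph{triples}, any two of which share at most one point. Its \emph{block graph} has the triples as vertices, and two triples are adjacent if they intersect. Each point lies in fewer than $v/2$ triples, so the block graph has maximum degree less than $3v/2$. In particular, its $\lb_1$ is less than $3v$.

A Latin square of order $n$ is a triple system with $n^2$ triples on $v=3n$ points, namely its rows, columns and symbols. Its block graph is the \emph{Latin square graph}. A \emph{Steiner triple system} is a triple system with $v(v-1)/6$ triples. For large $v$, both kinds of system have at least $v^2/9$ triples, and their block graphs are strongly regular.

\subsection{An upper bound for all Latin squares}
\begin{theorem}\label{thm:triple-upper}
The block graph of every triple system on $[v]$ has twin-width $O(v^{6/5})$.
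\end{theorem}
\begin{proof}
Choose $q=2^r$ with $v^{3/5}\le q<2v^{3/5}$. Choose $c\colon[v]\to\{0,\dots,q-1\}$ so that each color is used at most $2v^{2/5}$ times. For $0\le j\le r$, let $\cQ_j$ classify the triples by the set of values that $\lfloor c/2^j\rfloor$ takes on them. Then $|\cQ_r|\le1$, and each part of $\cQ_{j+1}$ is a union of at most $27$ parts of $\cQ_j$.

Adjacent parts share a color, and a color occurs in at most $q^2$ parts. So every red ball has at most $3q^2$ parts. A red ball in $\cQ_0$ contains at most $3\cdot2v^{2/5}\cdot v/2$ triples, and hence has volume at most $\frac92v^{12/5}$. Lemma~\ref{lem:hierarchy} applies with $h=27$ and $w=81q^2$.
\end{proof}

\subsection{Random Latin squares}
The argument of Lemma~\ref{lem:count} does not suffice here. The block graph has about $v^3$ edges, so describing a suitable quotient would cost far more than describing the triple system. We use instead that the triples through a point form a clique. In a quotient of small degree, many of these cliques must overlap heavily. This lets us predict the points of a part from the points of that part seen earlier.

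\begin{lemma}\label{lem:count-triples}
There is a constant $C$ such that the following holds for all integers $v\ge9$, $N\ge v^2/9$ and $2\le k<\sqrt v$. At most $(Ck^5)^N$ triple systems on $[v]$ with $N$ triples have a block graph of sparse twin-width at most $kv$.
\end{lemma}
\begin{proof}
Let $J\ge1$ be the least integer with $32^Jk^2\ge v$. For $0\le j<J$ let $s_j\coloneqq4^jk$, and note that $s_j\le\sqrt v\le N$.

Fix a system as in the statement, and order its triples by Lemma~\ref{lem:intervals} with $w=kv$. Let $\cI_j$ be the partition into consecutive intervals of $s_j$ triples, where the last interval may be shorter. These partitions are nested, and $|\cI_j|\le2N/s_j$. By Lemma~\ref{lem:intervals}(a),
\begin{equation}\label{eq:pairs}
|E(\cI_j)|\le18vN/4^j.
\end{equation}

For a point $x$, let $\cI_j(x)$ be the set of intervals in $\cI_j$ that contain a triple through $x$. Any two members of $\cI_j(x)$ are equal or adjacent. For points $x$ and $y$ define
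\[\lambda_j(x,y)\coloneqq\Big\lfloor\frac{6\cdot2^js_j}{v}\,|\cI_j(x)\cap\cI_j(y)|\Big\rfloor.\]
We have $|\cI_j(y)|\le v$, and each interval covers at most $3s_j$ points. Therefore
\begin{equation}\label{eq:rowsum}
\sum_{x\in[v]}\lambda_j(x,y)\le18\cdot2^js_j^2=18\cdot32^jk^2\qquad\text{for all }y\in[v].
\end{equation}
For a set $Y$ of at most $3s_j$ points let
\[A_j(Y)\coloneqq Y\cup\Big\{x\in[v]\colon\sum_{y\in Y}\lambda_j(x,y)\ge3s_j\Big\}.\]
By \eqref{eq:rowsum}, $|A_j(Y)|\le21\cdot32^jk^2$. Each rounding in $\lambda_j$ loses less than $1$, so
\begin{equation}\label{eq:overlap}
\sum_{y\in Y}|\cI_j(x)\cap\cI_j(y)|<\frac{v}{2^j}\qquad\text{for all }x\notin A_j(Y).
\end{equation}

Now list the triples in any of the $N!$ possible orders, writing each triple increasingly. This gives a word of length $3N$ over $[v]$. Consider a position of the word. Let $x$ be its point, and let $I\in\cI_j$ be the interval containing its triple. Let $Y_j$ be the set of points at earlier positions whose triples lie in $I$. We call the position \emph{$j$-unexpected} if $x\notin A_j(Y_j)$.

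\begin{claim}
For $0\le j<J$, at most $36N/2^j$ positions are $j$-unexpected.
\end{claim}
\begin{claimproof}
Since $Y_j\subseteq A_j(Y_j)$, each pair $(x,I)$ gives at most one $j$-unexpected position. The points $x$ with $|\cI_j(x)|<2v/2^j$ thus account for at most $2v^2/2^j\le18N/2^j$ such positions.

For every other $j$-unexpected position, \eqref{eq:overlap} shows that the set
\[\cI_j(x)\setminus\bigcup_{y\in Y_j}\cI_j(y)\]
has at least $v/2^j$ members, all equal or adjacent to $I$. For distinct positions with the same interval $I$, these sets are disjoint. By \eqref{eq:pairs}, there are at most $18N/2^j$ such positions.
\end{claimproof}

The \emph{level} of a position is the least $j<J$ for which it is not $j$-unexpected, or $J$ if there is no such $j$. By the claim, the levels sum to at most $72N$. We encode the word by the following data.
\begin{enumerate}
\item The matrices $\lambda_0,\dots,\lambda_{J-1}$. By \eqref{eq:rowsum}, the $v^2$ entries of $\lambda_j$ sum to at most $\sigma_j\coloneqq18\cdot32^jk^2v$. We use that $\binom{a+b}{b}=\sum_i\binom ai\binom bi\le e^{2\sqrt{ab}}$. The $\sigma_j$ grow geometrically and $\sigma_{J-1}<18v^2$, so the number of choices is at most
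\[\prod_{j<J}\binom{v^2+\sigma_j}{\sigma_j}\le\exp\Big(2v\sum_{j<J}\sqrt{\sigma_j}\Big)=e^{O(N)}.\]
\item For each triple in the list, the index of its interval in $\cI_0$. This determines the index of its interval in every $\cI_j$. There are at most $(2N/k)^N$ choices.
\item The levels of all positions. There are at most $\binom{75N}{3N}\le2^{75N}$ choices.
\item For each position of level $j<J$, the rank of its point in $A_j(Y_j)$, and for each position of level $J$, the point itself. A position of level $j\le J$ has at most $21\cdot32^jk^2$ options. So there are at most $(21k^2)^{3N}32^{72N}$ choices.
\end{enumerate}
The word can be decoded from left to right, because $A_j(Y_j)$ is determined by the first two items and the earlier letters. Each system gives $N!$ words, and each word determines its system. Hence the number of systems is at most $e^{O(N)}N^Nk^{5N}/N!\le(Ck^5)^N$.
\end{proof}

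\begin{theorem}\label{thm:latin}
With probability $1-e^{-\Omega(n^2)}$, the graph of a uniformly random Latin square of order $n$ has twin-width $\Theta(n^{6/5})$. The same holds for the block graph of a uniformly random Steiner triple system on $[n]$, where $n\equiv1,3\pmod6$. In particular, almost all of these strongly regular graphs are not $\lb_1$-collapsible.
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:triple-upper}. There are at least $(n!)^{2n}/n^{n^2}\ge(n/e^2)^{n^2}$ Latin squares of order $n$ \cite[Theorem~17.2]{vLW}. For admissible $n$, there are $((1+o(1))n/e^2)^{n^2/6}$ Steiner triple systems on $[n]$ \cite{Keevash}. So in both cases, for large $n$, we sample from at least $(v/23)^N$ systems with $v=\Theta(n)$ points and $N\ge v^2/9$ triples.

Apply Lemma~\ref{lem:count-triples} with $k\coloneqq\lfloor(v/(46C))^{1/5}\rfloor$. It shows that the sparse twin-width exceeds $kv$ with probability at least $1-2^{-N}$. By \eqref{eq:stww}, the twin-width is then at least $kv-3v/2=\Omega(n^{6/5})$, whereas $\lb_1$ is less than $3v$.
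\end{proof}

\section{Conclusion and further research}
We determined, up to absolute constant factors, the maximum twin-width of degenerate graphs and of graphs of bounded degree (Theorem~\ref{thm:tight}), and the twin-width of random Latin square graphs (Theorem~\ref{thm:latin}). We did not optimize the constants. For $d\in\omega(\log n)$, the bound \eqref{eq:old} has the same order as ours and a better constant.

Theorems~\ref{thm:degenerate} and~\ref{thm:degree} suggest a common generalization. Let $\delta\ge3/2$ be real, and let $G$ be a graph with $m$ edges in which every subgraph has average degree at most $2\delta$. Is $\tww(G)=O\big(m^{(\delta-1)/(2\delta-1)}\big)$? Our results give this when $\delta$ is an integer, and when $2\delta$ is an integer bounding the maximum degree. We do not know the answer in general.

Our lower bounds are obtained by counting. They give no explicit cubic graph of large twin-width, and no explicit strongly regular graph that fails to be $\lb_1$-collapsible. Finally, Theorem~\ref{thm:latin} supports the conjecture of \cite{HIRV} that almost all strongly regular graphs are not $\lb_1$-collapsible, but it proves this only within the two families considered here.

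\end{document}
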